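\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\md}[1]{\mathbf{#1}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[Quadratic bisectional curvature of K\"ahler $C$-spaces]{A short proof of the Chau--Tam theorem on\\ quadratic bisectional curvature of K\"ahler $C$-spaces}
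\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Tam determined which non-symmetric K\"ahler $C$-spaces with $b_2=1$ have nonnegative or positive quadratic bisectional curvature. We give a short proof of their result that needs no computer. One argument, common to the classical and exceptional groups, reduces the question to an explicit small matrix for each simple factor of the isotropy group. No matrix of order greater than three has to be examined.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler manifold $(M,g)$ has \emph{nonnegative quadratic orthogonal bisectional curvature}, written $QB\ge0$, when
\begin{equation}\label{QB}
\sum_{a,b}R(v_a,\bar v_a,v_b,\bar v_b)(\xi_a-\xi_b)^2\ge0
\end{equation}
for every unitary frame $\{v_a\}$ at every point and all real $\xi_a$. We write $QB>0$ when, in addition, equality occurs only if the $\xi_a$ are all equal.

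Wu, Yau and Zheng \cite{WYZ} used this condition to study the boundary of the K\"ahler cone. It is implied by nonnegative orthogonal bisectional curvature, which forces a compact simply connected K\"ahler manifold to be biholomorphic to a Hermitian symmetric space \cite{Mok,GZ}. Li, Wu and Zheng \cite{LWZ} showed that $QB\ge0$ allows further examples. Theirs is a \emph{K\"ahler $C$-space}, that is, a compact simply connected homogeneous K\"ahler manifold. Those with $b_2=1$ are labelled by pairs $(\fg,\alpha_p)$, with $\fg$ a simple complex Lie algebra and $\alpha_p$ a simple root, numbered as in \cite{Bou}. Each has an invariant K\"ahler metric, unique up to scale. Li, Wu and Zheng proved $QB\ge0$ for $(B_3,\alpha_2)$ and conjectured it for all these spaces. Chau and Tam \cite{CT} found that this is not always so, and decided every non-symmetric case. For the classical algebras their answer is as follows.

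\begin{thm}[Chau--Tam]\label{classical}
The condition $QB\ge0$ holds
\begin{itemize}
\item[(i)] on $(B_n,\alpha_p)$, $n\ge3$, $1<p<n$, exactly when $5p+1\le4n$;
\item[(ii)] on $(C_n,\alpha_p)$, $n\ge3$, $1<p<n$, exactly when $5p\le4n+3$;
\item[(iii)] on $(D_n,\alpha_p)$, $n\ge4$, $1<p<n-1$, exactly when $5p+3\le4n$.
\end{itemize}
In each case $QB>0$ holds exactly when the inequality is strict.
\end{thm}

For the exceptional algebras it reads:

\begin{thm}[Chau--Tam]\label{exceptional}
The following spaces satisfy $QB>0$:
\begin{gather*}
(G_2,\alpha_2);\qquad (F_4,\alpha_p),\ p=1,2,4;\qquad (E_6,\alpha_p),\ p=2,3,5;\\
(E_7,\alpha_p),\ p=1,2,5;\qquad (E_8,\alpha_p),\ p=1,2,8.
\end{gather*}
The following spaces do not satisfy $QB\ge0$:
\[
(F_4,\alpha_3);\qquad (E_6,\alpha_4);\qquad (E_7,\alpha_p),\ p=3,4,6;\qquad (E_8,\alpha_p),\ 3\le p\le7.
\]
\end{thm}

The proof in \cite{CT}, the only earlier one we know, works with the individual curvature components in a frame of root vectors. For the classical algebras it runs through the possible types of pairs of roots. For the exceptional ones it applies MAPLE to matrices indexed by roots and by pairs of roots, in dimensions up to $106$. We prove both theorems without listing curvature components.

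The idea is the following. The condition $QB\ge0$ says that the curvature operator on $(1,1)$-tensors is at most the Einstein constant $\mu$. The root $\alpha_p$ grades these tensors. In degree zero, every eigenvalue already occurs on diagonal tensors, that is, on functions of a root. The bisectional curvature of two root vectors is a multiple of the inner product of the roots plus a nonnegative term. Because of this, only functions that are \emph{linear} on each level of the grading can violate $QB\ge0$, and on these the operator is computed by a telescoping sum. In nonzero degree the Cauchy--Schwarz inequality suffices whenever there are at most three levels. This covers every space for which degree zero does not already rule out $QB\ge0$.

Several ingredients come from earlier work. The eigenvalue formulation, which \cite{CT} credits to Yau, the separate treatment of diagonal tensors, and the use of row sums are from \cite{CT}. The vectors that violate $QB\ge0$ in the classical cases of \cite{CT} are instances of our linear functions. A representation-theoretic approach was suggested in \cite{LWZ}. Lemma \ref{curv}, which we reprove, is a form of the curvature formula of Itoh \cite{Itoh} and \cite{LWZ}. An equivalent symmetric form, derived from work of Lohove, is \cite[Proposition 2.1]{LP}; that paper studies a different operator, on symmetric $(2,0)$-tensors. The numbers $w_k$ below were studied by Panyushev \cite{Pan}, whose formula for Casimir eigenvalues has the same shape as \eqref{m0}.

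The criterion is proved in \S\ref{basic}. We apply it to the classical algebras in \S\ref{sec-classical} and to the exceptional ones in \S\ref{sec-exceptional}, where the verification takes two tables of hand arithmetic.

\section{Basic facts}\label{basic}

\subsection{The spaces and their curvature}

Let $\fg$ have rank at least two, with Cartan subalgebra $\fh$ and root system $\Delta$. Fix a positive multiple $K$ of the Killing form and use it to identify $\fh^*$ with $\fh$. It restricts to an inner product $(\ ,\ )$ on the real span $\fh_\R$ of the roots. Let $X\mapsto X^*$ be the conjugate-linear map equal to $-1$ on a compact real form containing $\sqrt{-1}\,\fh_\R$. Then $\la X,Y\ra=K(X,Y^*)$ is a Hermitian inner product, with norm $|\cdot|$, and $\ad X^*$ is the adjoint of $\ad X$. Unit root vectors $e_\alpha$ satisfy $[e_\alpha,e_\alpha^*]=\alpha$.

Define $\zeta\in\fh_\R$ by $(\zeta,\alpha_j)=\delta_{jp}$. Let $\fg_k$ be the $k$-eigenspace of $\ad\zeta$, and put
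\[
\Delta_k=\{\alpha\in\Delta:(\alpha,\zeta)=k\},\qquad \fn=\bigoplus_{k>0}\fg_k,\qquad d=\max\{k:\fg_k\neq0\}.
\]
The space $(\fg,\alpha_p)$ is $G/P$, where $P$ has Lie algebra $\bigoplus_{k\le0}\fg_k$. We use the following standard description of its geometry; see \cite[pp.~43--45]{Itoh} or \cite[\S2]{LWZ}. At the base point, $T^{1,0}=\fn$ and $\bar X=-X^*$. The $\fg_k$ are $g$-orthogonal, and $g(X,\bar Y)=k\la X,Y\ra$ on $\fg_k$. The Levi-Civita connection is given by the linear map $\Lambda:\fg\to\operatorname{End}\fn$ with
\[
\Lambda(U)Z=\begin{cases}\frac{k}{i+k}[U,Z],& i\ge0,\\[2pt] [U,Z]_\fn,& i\le0,\end{cases}\qquad U\in\fg_i,\quad Z\in\fg_k,\quad k>0,
\]
where the subscript denotes the component in $\fn$. Thus $R(X,\bar Y,Z,\bar W)=g(R(X,\bar Y)Z,\bar W)$, where
\begin{equation}\label{nomizu}
R(X,\bar Y)=\Lambda([X,Y^*])-[\Lambda(X),\Lambda(Y^*)].
\end{equation}

\begin{lma}\label{curv}
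Let $X,Y,Z,W$ lie in $\fg_i,\fg_j,\fg_k,\fg_l$, with $i,j,k,l>0$ and $i+k=j+l$. Then
\[
R(X,\bar Y,Z,\bar W)=\min(i,j,k,l)\,\la[X,Y^*],[W,Z^*]\ra+\frac{\min(ij,kl)}{i+k}\,\la[X,Z],[Y,W]\ra .
\]
\end{lma}

\begin{proof}
Both sides are unchanged when $(X,Y,Z,W)$ is replaced by $(Z,W,X,Y)$, and both are conjugated when it is replaced by $(Y,X,W,Z)$. So we may assume that $k$ is the least of the four degrees. Then $\Lambda(Y^*)Z=0$, $i-j=l-k\ge0$ and $kl\le ij$. By \eqref{nomizu},
\[
R(X,\bar Y)Z=\frac kl\,[[X,Y^*],Z]+\frac k{i+k}\,[Y^*,[X,Z]].
\]
Now apply $g(\,\cdot\,,\bar W)=l\la\,\cdot\,,W\ra$ and take adjoints.
\end{proof}

The simple ideals $\fs$ of $[\fg_0,\fg_0]$ correspond to the components of the Dynkin diagram with $\alpha_p$ removed. Let $\fh_\fs$ be the real span of the roots of $\fs$, so that $\zeta^\perp=\bigoplus_\fs\fh_\fs$. For $k\ge1$ there are numbers $w_k\ge0$ and $t_k=t_k(\fs)\ge0$, zero for $k>d$, such that
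\begin{equation}\label{wt}
\sum_{\beta\in\Delta_k}\beta=w_k\zeta,\qquad \sum_{\beta\in\Delta_k}(\beta,H)\beta=t_kH\quad(H\in\fh_\fs).
\end{equation}
Indeed, the reflections in the roots of $\Delta_0$ preserve $\Delta_k$. Hence they fix the first sum, which is therefore a multiple of $\zeta$. They also commute with the symmetric operator $H\mapsto\sum_{\beta\in\Delta_k}(\beta,H)\beta$. So each root of $\Delta_0$ is an eigenvector of this operator, and non-orthogonal roots have the same eigenvalue. Pairing \eqref{wt} with $\zeta$ and $H$ gives
\begin{equation}\label{wt2}
w_k=\frac{k\dim\fg_k}{|\zeta|^2},\qquad t_k=\frac1{|H|^2}\sum_{\beta\in\Delta_k}(\beta,H)^2\quad(0\ne H\in\fh_\fs).
\end{equation}

By \eqref{nomizu}, $\Ric(e_\alpha,\bar e_\beta)$ is the trace of $\Lambda([e_\alpha,e_\beta^*])$. This vanishes for $\alpha\ne\beta$, and equals $(\alpha,\zeta)\sum_kw_k$ for $\alpha=\beta$. Hence
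\[
\Ric=\mu g,\qquad \mu=w_1+\dots+w_d .
\]

The numbers $w_k,t_k$ also give all the sums of structure constants that we need. Put $c_{\alpha\beta}=|[e_\alpha,e_\beta]|^2$.

\begin{lma}\label{sums}
Let $i,k\ge1$, $\alpha\in\Delta_i$ and $H\in\fh_\fs$. Then
\begin{align}
\sum_{\beta\in\Delta_k}c_{\alpha\beta}&=i\sum_{r\ge1}w_{k+ri},\label{m0}\\
\sum_{\beta\in\Delta_k}c_{\alpha\beta}\,(\beta,H)&=(\alpha,H)\sum_{r\ge1}\bigl(t_{k+ri}-ri\,w_{k+ri}\bigr).\label{m1}
\end{align}
\end{lma}

\begin{proof}
For $\gamma\in\Delta_{k+i}$, the relation $[e_\alpha,e_\alpha^*]=\alpha$ gives $|[e_\alpha^*,e_\gamma]|^2=(\alpha,\gamma)+c_{\alpha\gamma}$. The left side is $c_{\alpha,\gamma-\alpha}$ if $\gamma-\alpha$ is a root, and is zero otherwise. So for any function $f$ on $\fh_\R$,
\[
\sum_{\beta\in\Delta_k}c_{\alpha\beta}f(\beta)=\sum_{\gamma\in\Delta_{k+i}}\bigl((\alpha,\gamma)+c_{\alpha\gamma}\bigr)f(\gamma-\alpha)
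=\sum_{r\ge1}\ \sum_{\gamma\in\Delta_{k+ri}}(\alpha,\gamma)f(\gamma-r\alpha),
\]
where the second equality comes from iterating the first. Take $f=1$ and $f=(\,\cdot\,,H)$, and use \eqref{wt}.
\end{proof}

\subsection{The conditions $QB\ge0$ and $QB>0$}

For each $\fs$ define a matrix $\Gamma=\Gamma(\fs)$ by
\begin{equation}\label{Gamma}
\Gamma_{ik}=\frac1{\max(i,k)}\Bigl(t_k+\frac{\min(i,k)}{i+k}\sum_{r\ge1}\bigl(t_{k+ri}-ri\,w_{k+ri}\bigr)\Bigr).
\end{equation}
Its rows and columns are indexed by those $k\ge1$ for which $t_k\neq0$.

\begin{prop}\label{criterion}
The matrices $\Gamma(\fs)$ have real eigenvalues. Let $\lambda$ be the largest of all these eigenvalues.
\begin{itemize}
\item[(a)] If $QB\ge0$, then $\lambda\le\mu$.
\item[(b)] Suppose $d\le3$. Then $QB\ge0$ if and only if $\lambda\le\mu$, and $QB>0$ if and only if $\lambda<\mu$.
\end{itemize}
\end{prop}

To prove this, give $\cE=\fn\otimes\bar\fn$ the Hermitian norm $\|\cdot\|$ induced by $g$. Let $\cR$ be the self-adjoint operator on $\cE$ associated with the Hermitian form
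\[
F(X\otimes\bar Y,W\otimes\bar Z)=R(X,\bar Y,Z,\bar W).
\]
It commutes with the conjugation $X\otimes\bar Y\mapsto Y\otimes\bar X$. The tensors fixed by conjugation are those of the form $A=\sum\xi_av_a\otimes\bar v_a$, with $\{v_a\}$ a unitary frame and $\xi_a$ real. For such $A$ the left side of \eqref{QB} is $2(\mu\|A\|^2-F(A,A))$. Also $I=\sum v_a\otimes\bar v_a$ satisfies $\cR I=\mu I$. Therefore
\begin{equation}\label{equiv}
QB\ge0\iff\cR\le\mu\ \text{ on }I^\perp,\qquad QB>0\iff\cR<\mu\ \text{ on }I^\perp .
\end{equation}
The operator $\cR$ commutes with the isotropy action, and so with $\fg_0$. In particular it preserves the eigenspaces $\cE_m=\bigoplus_{i-k=m}\fg_i\otimes\bar\fg_k$ of $\zeta$, where $i,k>0$. Note that $I\in\cE_0$. Proposition \ref{criterion} follows from \eqref{equiv} and the next two lemmas.

\begin{lma}\label{zero}
Each eigenvalue of each $\Gamma(\fs)$ is an eigenvalue of $\cR$ on $\cE_0\cap I^\perp$. All other eigenvalues of $\cR$ on this space are less than $\mu$.
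\end{lma}

\begin{proof}
\emph{Step 1: reduction to diagonal tensors.} An eigenspace of $\cR$ in $\cE_0\cap I^\perp$ is a $\fg_0$-module. Its weights have the form $\eta=\sum_{j\ne p}m_j\alpha_j$ with $m_j$ integers. Choose one with $\sum|m_j|$ least. If $\eta\ne0$, then $m_j(\eta,\alpha_j)>0$ for some $j$. By $\mathfrak{sl}_2$-theory $\eta-\operatorname{sgn}(m_j)\alpha_j$ is then also a weight, a contradiction. So the eigenspace contains a nonzero vector of weight zero.

It therefore suffices to study $\cR$ on the zero weight space of $\cE$. This space has the orthonormal basis $\frac1i\,e_\alpha\otimes\bar e_\alpha$, $\alpha\in\Delta_i$, $i>0$. We identify it with the functions on $\bigcup_{i>0}\Delta_i$, so that $I$ becomes the constant $1$. By Lemma \ref{curv}, the matrix of $\cR$ is
\begin{equation}\label{bisec}
R_{\alpha\beta}=\frac1{\max(i,k)}\Bigl((\alpha,\beta)+\frac{\min(i,k)}{i+k}\,c_{\alpha\beta}\Bigr),\qquad\alpha\in\Delta_i,\quad\beta\in\Delta_k .
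\end{equation}
It is real, so we may work with real functions.

\emph{Step 2: linear functions.} For $H\in\fh_\fs$ let $\phi_{k,H}$ be the function equal to $(\beta,H)$ at $\beta\in\Delta_k$ and to zero off $\Delta_k$. By \eqref{wt}, it is orthogonal to $1$ and has squared norm $t_k|H|^2$. By \eqref{wt}, \eqref{m1} and \eqref{bisec},
\[
\cR\,\phi_{k,H}=\sum_{i:\ t_i\ne0}\Gamma_{ik}\,\phi_{i,H}\qquad(t_k\ne0).
\]
So, for fixed $H\neq0$, the nonzero $\phi_{k,H}$ form an orthogonal basis of an invariant subspace, and $\Gamma(\fs)$ is the matrix of $\cR$ in this basis. Let $V$ be the sum of these subspaces over all $\fs$ and $H$. The eigenvalues of $\cR$ on $V$ are exactly those of the matrices $\Gamma(\fs)$.

\emph{Step 3: the remaining functions.} Let $f\perp V$. Then each vector $\sum_{\beta\in\Delta_k}f(\beta)\beta$ is orthogonal to every $\fh_\fs$, so it is a multiple of $\zeta$. Consequently $\cR f$ does not change if in \eqref{bisec} we replace $(\alpha,\beta)$ by $(\alpha,\zeta)(\beta,\zeta)/|\zeta|^2=ik/|\zeta|^2$. The resulting symmetric matrix $R'$ has \emph{positive} entries. Its row sums equal $\mu$, because $1\perp V$ and $\cR1=\mu$. Hence
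\[
\mu\|f\|^2-F(f,f)=\frac12\sum_{\alpha,\beta}R'_{\alpha\beta}\bigl(f(\alpha)-f(\beta)\bigr)^2,
\]
which is positive unless $f$ is constant.
\end{proof}

\begin{lma}\label{nonzero}
If $d\le3$ and $m\ne0$, then $\cR\le\mu-w_1<\mu$ on $\cE_m$.
\end{lma}

\begin{proof}
Conjugation exchanges $\cE_m$ and $\cE_{-m}$, so we may assume $m=1$ or $m=2$. Put $\nu=\mu-w_1$. For fixed $\beta$ the vectors $[e_\alpha,e_\beta]$ are mutually orthogonal, so \eqref{m0} gives
\begin{equation}\label{bound}
\sum_{\beta\in\Delta_k}|[U,e_\beta]|^2\le i\nu|U|^2\qquad(U\in\fg_i,\ \ i,k\ge1).
\end{equation}
Write $|A|$ for the tensor norm induced by $\la\ ,\ \ra$. On $\fg_{k+m}\otimes\bar\fg_k$ we have $\|A\|^2=k(k+m)|A|^2$. The map $\pi(X\otimes\bar Y)=[X,Y^*]$ from this space to $\fg_m$ has adjoint $U\mapsto\sum_{\beta\in\Delta_k}[U,e_\beta]\otimes\bar e_\beta$. Hence $|\pi A|^2\le m\nu|A|^2$ there, by \eqref{bound}.

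If $m=2$, then $A\in\fg_3\otimes\bar\fg_1$. The second term of Lemma \ref{curv} vanishes because $\fg_4=0$. So $F(A,A)=|\pi A|^2\le2\nu|A|^2\le\nu\|A\|^2$.

If $m=1$, write $A=A_1+A_2$ with $A_k\in\fg_{k+1}\otimes\bar\fg_k$, and put $a_k=|A_k|$. Expand $A_1=\sum_{\beta\in\Delta_2}e_\beta\otimes\bar Y_\beta$ with $Y_\beta\in\fg_1$. The second term of Lemma \ref{curv} contributes only to $F(A_1,A_1)$, and
\[
F(A,A)=|\pi A_1|^2+2\operatorname{Re}\la\pi A_1,\pi A_2\ra+2|\pi A_2|^2+\frac23\sum_{\beta,\gamma\in\Delta_2}\la[e_\beta,Y_\gamma],[Y_\beta,e_\gamma]\ra .
\]
By the Cauchy--Schwarz inequality and \eqref{bound}, the last sum is at most $\sum_{\beta,\gamma}|[Y_\gamma,e_\beta]|^2\le\nu a_1^2$. Since $2a_1a_2\le\frac13a_1^2+3a_2^2$, we obtain
\[
F(A,A)\le\nu\bigl(\tfrac53a_1^2+2a_1a_2+2a_2^2\bigr)\le\nu(2a_1^2+6a_2^2)=\nu\|A\|^2 .\qedhere
\]
\end{proof}

We shall compare $\lambda$ with $\mu$ by two elementary tests. First, the eigenvalues of a matrix with nonnegative entries are bounded by its largest row sum. Second,
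\begin{equation}\label{test}
\text{if $\det(\mu-\Gamma')<0$ for a principal submatrix $\Gamma'$ of some $\Gamma(\fs)$, then $\lambda>\mu$.}
\end{equation}
This holds because, by Step 2 above, $\Gamma(\fs)$ represents a self-adjoint operator in an orthogonal basis. For $d\le3$, formula \eqref{Gamma} says that $\Gamma$ is obtained from
\begin{equation}\label{three}
\begin{pmatrix}
t_1+\frac12(t_2+t_3-w_2-2w_3)&\frac12t_2+\frac16(t_3-w_3)&\frac13t_3\\[3pt]
\frac12t_1+\frac16(t_3-2w_3)&\frac12t_2&\frac13t_3\\[3pt]
\frac13t_1&\frac13t_2&\frac13t_3
\end{pmatrix}
\end{equation}
by deleting the $k$th row and column whenever $t_k=0$.

\section{Spaces of classical type}\label{sec-classical}

\begin{proof}[Proof of Theorem \ref{classical}]
We treat the three families together. Let $\fg=\mathfrak{so}_N$ and $\sigma=1$, or $\fg=\mathfrak{sp}_N$ and $\sigma=-1$. Here $N=2n+1$ in type $B$, and $N=2n$ in types $C$ and $D$. Put $q=N-2p$. In the usual orthonormal coordinates $\ve_1,\dots,\ve_n$ we have $\zeta=\ve_1+\dots+\ve_p$ and $d=2$. With $a,b\le p<j$, the set $\Delta_1$ consists of the roots $\ve_a\pm\ve_j$, together with the $\ve_a$ in type $B$. The set $\Delta_2$ consists of the roots $\ve_a+\ve_b$, $a<b$, together with the $2\ve_a$ in type $C$. By \eqref{wt2},
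\[
w_1=q,\qquad w_2=p-\sigma,\qquad \mu=q+p-\sigma .
\]
The algebra $[\fg_0,\fg_0]$ is the sum of $\mathfrak{sl}_p$ and of $\mathfrak{so}_q$ or $\mathfrak{sp}_q$. In the stated ranges of $p$, both summands are nonzero and semisimple.

For $\fs=\mathfrak{sl}_p$, taking $H=\ve_1-\ve_2$ in \eqref{wt2} gives $t_1=q$ and $t_2=p-2\sigma$. So $\Gamma$ is
\[
\begin{pmatrix}q-\frac12\sigma&\frac12p-\sigma\\[2pt] \frac12q&\frac12p-\sigma\end{pmatrix},
\]
or its first entry if $t_2=0$. The entries are nonnegative, and the row sums are $\mu-\frac12(p+\sigma)$ and $\mu-\frac12(p+q)$. As $p\ge2$, the eigenvalues are less than $\mu$.

For any other $\fs$, the space $\fh_\fs$ lies in the span of $\ve_{p+1},\dots,\ve_n$, so $t_1=2p$ and $t_2=0$. Then $\Gamma$ is the single number $2p-\frac12(p-\sigma)$, and
\[
2(\mu-\Gamma)=2N-5p-3\sigma .
\]
This equals $4n-5p-1$ in type $B$, $4n-5p+3$ in type $C$, and $4n-5p-3$ in type $D$. Proposition \ref{criterion}(b) now gives all the assertions.
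\end{proof}

\section{Spaces of exceptional type}\label{sec-exceptional}

\subsection{The data}

The only input is the decomposition of each $\fg_k$ under $\fs$. These decompositions are standard: they are tabulated in \cite[\S5]{MS}, and can be read from the root lists in \cite{Bou}. They appear in the third column of Tables \ref{pos} and \ref{neg}, where $\md a^m$ means $m$ copies of an irreducible module of dimension $a$. We do not distinguish a module from its dual, nor the two half-spin modules.

Scale $K$ so that the shortest roots have squared length $2$. Then $\sum_{\beta>0}(\beta,H)^2=h|H|^2$ on $\fh_\R$, where $h=\sum_{\beta>0}|\beta|^2/\operatorname{rank}\fg$ equals $12,18,12,18,30$ for $G_2,F_4,E_6,E_7,E_8$. Taking $H=\zeta$, we see that the $w_k$ are determined by
\[
w_k\ \text{ proportional to }\ k\dim\fg_k,\qquad \sum_kkw_k=h .
\]
Next take $H$ in \eqref{wt2} to be a long root $\gamma$ of $\fs$. This shows that $t_k$ is $\frac12|\gamma|^2$ times the Dynkin index of the $\fs$-module $\fg_k$. The index is by definition $\frac12\sum_\eta(\eta,\gamma^\vee)^2$, summed over the weights $\eta$ with multiplicity. The factor $\frac12|\gamma|^2$ is $2$ in the three rows marked $*$, and $1$ in all others. The indices that occur are:
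\begin{itemize}
\item $\binom{n-2}{j-1}$ for $\Lambda^j\C^n$, and $\binom{n+j}{j-1}$ for $S^j\C^n$, when $\fs=\mathfrak{sl}_n$;
\item $2$ for the vector module, and a quarter of the dimension for a spin or half-spin module, when $\fs$ is $B_3$, $D_6$ or $D_7$;
\item $5$ for the module $\md{14}\subset\Lambda^3\C^6$ of $C_3$, and $12$ for the module $\md{56}$ of $E_7$.
\end{itemize}
In type $A$ the nontrivial modules in the tables are exterior powers, except for the symmetric powers $\md3,\md4$ of $A_1$ and $\md6$ of $A_2$.

For example, on $(E_7,\alpha_5)$ the modules $\fg_1,\fg_2,\fg_3$ of $A_2\oplus A_4$ are $\md3\otimes\md{10}$, $\md3\otimes\md5$, $\md1\otimes\md5$. So $w$ is proportional to $(30,30,15)$, whence $w=(4,4,2)$ and $\mu=10$. We get $t=(10,5,0)$ for $A_2$ and $t=(9,3,1)$ for $A_4$.

\subsection{The spaces with $QB>0$}

Table \ref{pos} lists every $\fs$ for every space in the first part of Theorem \ref{exceptional}. We omit $(E_6,\alpha_5)$, which a diagram automorphism identifies with $(E_6,\alpha_3)$. In each case $d\le3$, and $\Gamma$ is given by \eqref{three}.

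\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lllllcc}
\hline
space&$\fs$&$\fg_1,\fg_2,\dots$&$w$&$t$&$\Gamma$&$\mu$\\ \hline
$(G_2,\alpha_2)$&$A_1$&$\md4,\md1$&$6,3$&$10,0$&$17/2$&$9$\\
$(F_4,\alpha_1)$&$C_3^*$&$\md{14},\md1$&$14,2$&$10,0$&$9$&$16$\\
$(F_4,\alpha_2)$&$A_1^*$&$\md2^6,\md1^6,\md2$&$4,4,2$&$12,0,2$&$\sm{9&2/3\\4&2/3}$&$10$\\
&$A_2$&$\md6^2,\md6,\md1^2$&$4,4,2$&$10,5,0$&$\sm{17/2&13/6\\13/3&5/2}$&$10$\\
$(F_4,\alpha_4)$&$B_3^*$&$\md8,\md7$&$4,7$&$4,4$&$\sm{5/2&2\\2&2}$&$11$\\
$(E_6,\alpha_2)$&$A_5$&$\md{20},\md1$&$10,1$&$6,0$&$11/2$&$11$\\
$(E_6,\alpha_3)$&$A_1$&$\md2^{10},\md1^5$&$6,3$&$10,0$&$17/2$&$9$\\
&$A_4$&$\md{10}^2,\md5$&$6,3$&$6,1$&$\sm{5&1/2\\3&1/2}$&$9$\\
$(E_7,\alpha_1)$&$D_6$&$\md{32},\md1$&$16,1$&$8,0$&$15/2$&$17$\\
$(E_7,\alpha_2)$&$A_6$&$\md{35},\md7$&$10,4$&$10,1$&$\sm{17/2&1/2\\5&1/2}$&$14$\\
$(E_7,\alpha_5)$&$A_2$&$\md3^{10},\md3^5,\md1^5$&$4,4,2$&$10,5,0$&$\sm{17/2&13/6\\13/3&5/2}$&$10$\\[4pt]
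&$A_4$&$\md{10}^3,\md5^3,\md5$&$4,4,2$&$9,3,1$&$\sm{7&4/3&1/3\\4&3/2&1/3\\3&1&1/3}$&$10$\\[6pt]
$(E_8,\alpha_1)$&$D_7$&$\md{64},\md{14}$&$16,7$&$16,2$&$\sm{27/2&1\\8&1}$&$23$\\[4pt]
$(E_8,\alpha_2)$&$A_7$&$\md{56},\md{28},\md8$&$7,7,3$&$15,6,1$&$\sm{12&8/3&1/3\\20/3&3&1/3\\5&2&1/3}$&$17$\\[4pt]
$(E_8,\alpha_8)$&$E_7$&$\md{56},\md1$&$28,1$&$12,0$&$23/2$&$29$\\ \hline
\end{tabular}
\medskip
\caption{The spaces with $QB>0$.}\label{pos}
\end{table}

All entries of these matrices are positive. All row sums are less than $\mu$, except in the one matrix that occurs twice, for $\fs=A_2$. Its larger eigenvalue is $\frac{11}2+\sqrt{331/18}$, which is less than $\mu=10$ since $\frac{331}{18}<\frac{81}4$. Thus $\lambda<\mu$ in every case, and $QB>0$ by Proposition \ref{criterion}(b).

\subsection{The spaces without $QB\ge0$}

For each remaining space, Table \ref{neg} gives one ideal $\fs$ and a leading principal submatrix $\Gamma'$ of $\Gamma(\fs)$, of order one or two, computed from \eqref{Gamma}. The first entry is always $\Gamma_{11}=t_1+\frac12\sum_{k\ge2}\bigl(t_k-(k-1)w_k\bigr)$.

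\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.5}\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{lllllcc}
\hline
space&$\fs$&$\fg_1,\fg_2,\dots$&$w$&$t$&$\Gamma'$&$\mu$\\ \hline
$(E_7,\alpha_3)$&$A_1$&$\md2^{15},\md1^{15},\md2$&$5,5,1$&$15,0,1$&$12$&$11$\\
$(E_7,\alpha_4)$&$A_1$&$\md2^{12},\md1^{18},\md2^4,\md1^3$&$2,3,2,1$&$12,0,4,0$&$9$&$8$\\
$(E_7,\alpha_6)$&$A_1$&$\md2^{16},\md1^{10}$&$8,5$&$16,0$&$27/2$&$13$\\
$(E_8,\alpha_3)$&$A_1$&$\md2^{21},\md1^{35},\md2^7,\md1^7$&$3,5,3,2$&$21,0,7,0$&$16$&$13$\\
$(E_8,\alpha_4)$&$A_1$&$\md2^{15},\md1^{30},\md2^{10},\md1^{15},\md2^3,\md1^5$&$1,2,2,2,1,1$&$15,0,10,0,3,0$&$11$&$9$\\
$(E_8,\alpha_7)$&$A_1$&$\md2^{27},\md1^{27},\md2$&$9,9,1$&$27,0,1$&$22$&$19$\\
$(F_4,\alpha_3)$&$A_1$&$\md2^3,\md3^3,\md2,\md1^3$&$1,3,1,2$&$3,12,1,0$&$\sm{4&16/3\\4/3&5}$&$7$\\
$(E_6,\alpha_4)$&$A_1$&$\md2^9,\md1^9,\md2$&$3,3,1$&$9,0,1$&$\sm{7&1/3\\3&1/3}$&$7$\\
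$(E_8,\alpha_5)$&$A_3$&$\md4^{10},\md6^5,\md4^5,\md1^{10},\md4$&$2,3,3,2,1$&$10,10,5,0,1$&$\sm{17/2&13/3\\13/3&4}$&$11$\\
$(E_8,\alpha_6)$&$A_2$&$\md3^{16},\md3^{10},\md1^{16},\md3$&$4,5,4,1$&$16,10,0,1$&$\sm{27/2&25/6\\20/3&19/4}$&$14$\\[3pt] \hline
\end{tabular}
\medskip
\caption{The spaces on which $QB\ge0$ fails.}\label{neg}
\end{table}

In the first six rows $\Gamma'>\mu$. In the last four, $\det(\mu-\Gamma')$ equals
\[
6-\tfrac{64}9,\qquad -1,\qquad \tfrac{35}2-\tfrac{169}9,\qquad \tfrac{37}8-\tfrac{250}9,
\]
and each of these is negative. By \eqref{test}, $\lambda>\mu$ for all ten spaces, so $QB\ge0$ fails by Proposition \ref{criterion}(a). This proves Theorem \ref{exceptional}.\qed

\begin{rem}
The matrices $\Gamma$ give closed forms for eigenvalues that were found numerically in \cite{CT}. For instance, the value $9.7882$ obtained there for $(E_7,\alpha_5)$ is $\frac{11}2+\sqrt{331/18}$, and the value $7.1468$ for $(E_6,\alpha_4)$ is $\frac13(11+\sqrt{109})$.
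\end{rem}

\begin{thebibliography}{10}

\bibitem{Bou} Bourbaki, N., {\sl Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem{CT} Chau, A., Tam, L.-F., {\sl K\"ahler $C$-spaces and quadratic bisectional curvature}, J. Differential Geom. \textbf{94} (2013), no. 3, 409--468; arXiv:1202.4542.

\bibitem{GZ} Gu, H.-L., Zhang, Z.-H., {\sl An extension of Mok's theorem on the generalized Frankel conjecture}, Sci. China Math. \textbf{53} (2010), no. 5, 1253--1264.

\bibitem{Itoh} Itoh, M., {\sl On curvature properties of K\"ahler $C$-spaces}, J. Math. Soc. Japan \textbf{30} (1978), no. 1, 39--71.

\bibitem{LWZ} Li, Q., Wu, D., Zheng, F., {\sl An example of compact K\"ahler manifold with nonnegative quadratic bisectional curvature}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2117--2126.

\bibitem{LP} Li, X., Petersen, P., {\sl Holomorphic sectional curvature and the Calabi operator on K\"ahler $C$-spaces}, arXiv:2611.07402.

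\bibitem{MS} Miller, S. D., Sahi, S., {\sl Fourier coefficients of automorphic forms, character variety orbits, and small representations}, J. Number Theory \textbf{132} (2012), 3070--3108; arXiv:1202.0210.

\bibitem{Mok} Mok, N., {\sl The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. \textbf{27} (1988), no. 2, 179--214.

\bibitem{Pan} Panyushev, D. I., {\sl Casimir elements associated with Levi subalgebras of simple Lie algebras and their applications}, arXiv:1912.00341.

\bibitem{WYZ} Wu, D., Yau, S.-T., Zheng, F., {\sl A degenerate Monge--Amp\`ere equation and the boundary classes of K\"ahler cones}, Math. Res. Lett. \textbf{16} (2009), no. 2, 365--374.

\end{thebibliography}

\end{document}
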